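\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ball}{\widetilde{\mathbb{D}}_{q,1}^n}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{\bf A coupling approach to Lorentz balls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\small
Kabluchko, Prochno and Sonnleitner determined the limiting empirical distribution of the coordinates of a uniform random point in the normalized unit ball of the Lorentz space $\ell_{q,1}^n$, $1<q\le\infty$. We give a short proof of their theorem. An explicit piecewise linear map carries the uniform distribution on the cube to the uniform distribution on the Lorentz ball. Under this coupling the coordinates converge almost surely to independent random variables, by the Glivenko--Cantelli theorem. The argument needs no error estimates, treats all $q$ together, and yields the Poincar\'e--Maxwell--Borel principle along the way.
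\end{abstract}

\section{Introduction}

Limit theorems for a random point in a high-dimensional convex body are easiest to prove when that point can be built from independent random variables. For $\ell_p^n$ balls, such a construction is due to Schechtman and Zinn \cite{SZ} and to Rachev and R\"uschendorf \cite{RR}: one takes a vector with independent coordinates and rescales it by a single random factor. For Orlicz balls, Gibbs measures provide an asymptotic substitute \cite{KP}.

Lorentz balls require a different idea, since the weight that the norm assigns to a coordinate depends on its rank. We consider the space $\ell_{q,1}^n$, that is, $\R^n$ with the norm
\[
\|x\|_{q,1}:=\sum_{i=1}^n i^{1/q-1}x_i^*,
\]
where $x_1^*\ge\dots\ge x_n^*$ are the numbers $|x_1|,\dots,|x_n|$ in decreasing order and $1/\infty:=0$. Dole\v{z}alov\'a and Vyb\'{\i}ral \cite{DV} found an explicit formula for the volume of the unit ball. Kabluchko, Prochno and Sonnleitner \cite{KPS} then studied a uniform random point in it. Their main theorem, Theorem~\ref{thm:main} below, identifies the limit of the empirical distribution of the coordinates. Their conjecture for the spaces $\ell_{q,p}^n$ was recently proved for $1<p<q<\infty$ by Matzberger and Prochno \cite{MP} using large deviations; that range does not include the case $p=1$ considered here.

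The proof in \cite{KPS} first sorts the coordinates and expresses them through weighted sums of exponential random variables. It then approximates the sorted vector uniformly by a deterministic profile, using three error sums and Kolmogorov's maximal inequality, with different bounds for $q<2$, $q=2$, $2<q<\infty$ and $q=\infty$. A symmetrization lemma restores the signs, and a further argument gives the asymptotic independence of the coordinates.

The purpose of this note is to show that these steps can be avoided. We keep the elementary geometric observation of \cite[Section~3.1]{KPS} that the norm is linear in the gaps between the sorted coordinates, but use it to compare the Lorentz ball with the \emph{cube}. A uniform point in the ball is then obtained by applying one random function to each of $n$ independent uniform variables. This function depends only on their empirical distribution, so it has a deterministic limit. Signs and labels are carried along throughout, and no order statistic has to be estimated.

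\section{Main results}\label{sec:results}

Fix $1<q\le\infty$. We use the normalization of \cite{KPS}, namely
\[
\ball:=\big\{x\in\R^n\colon \|x\|_{q,1}\le c_n\big\},\qquad
c_n:=\begin{cases} n^{1/q}&\colon q<\infty,\\ \log(n+1)&\colon q=\infty.\end{cases}
\]
For $j\in\{1,\dots,n\}$ and $s\in(0,1]$, put
\[
K_n(j):=\frac1{c_n}\sum_{i=1}^j i^{1/q-1}
\qquad\text{and}\qquad
K(s):=\begin{cases} q s^{1/q}&\colon q<\infty,\\ 1&\colon q=\infty.\end{cases}
\]
As $j\to\infty$, the sum $\sum_{i\le j}i^{1/q-1}$ is asymptotic to $qj^{1/q}$ if $q<\infty$ and to $\log j$ if $q=\infty$. Hence
\begin{equation}\label{eq:K}
K_n(j_n)\longrightarrow K(s)\qquad\text{whenever}\qquad j_n/n\longrightarrow s\in(0,1].
\end{equation}

Let $U_1,U_2,\dots$ be independent and uniformly distributed on $[-1,1]$. Our starting point is the following representation, in which $\int_0^u$ means $-\int_u^0$ when $u<0$.

\begin{thmalpha}\label{thm:rep}
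Let $n\in\N$ and $N_n(t):=\#\{k\le n\colon |U_k|\ge |t|\}$. The random vector $X^{(n)}$ with coordinates
\begin{equation}\label{eq:X}
X_i^{(n)}:=\int_0^{U_i}\frac{\dd t}{K_n(N_n(t))},\qquad i=1,\dots,n,
\end{equation}
is uniformly distributed on $\ball$.
\end{thmalpha}

Note that $N_n(t)\ge1$ on the interval of integration, so \eqref{eq:X} is well defined.

\begin{remark}
The inverse of the map $(U_1,\dots,U_n)\mapsto X^{(n)}$ is a weighted empirical form of the total time on test transform from reliability theory \cite{ES,BC,LS}. For equal weights, the underlying rescaling of gaps is the classical one of Sukhatme \cite{Su} and R\'enyi \cite{Re}. Writing the spacings of $|U_1|,\dots,|U_n|$ as normalized exponential variables in \eqref{eq:gaps} below recovers the stochastic representation of \cite{KPS}. The two representations are thus equivalent in law. The advantage of \eqref{eq:X} is that one can let $n\to\infty$ for a fixed index $i$.
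\end{remark}

We next state the theorem of Kabluchko, Prochno and Sonnleitner. Let $\nu_{q,1}$ be the probability measure on $\R$ with density
\[
f_{q,1}(x):=\begin{cases}
\frac q2\big(1-(q-1)|x|\big)^{1/(q-1)}\,\mathbf 1_{\{|x|\le 1/(q-1)\}}&\colon q<\infty,\\[1mm]
\frac12\,\mathbf 1_{\{|x|\le1\}}&\colon q=\infty.
\end{cases}
\]

\begin{thmalpha}[\cite{KPS}]\label{thm:main}
Let $1<q\le\infty$, and let $\widetilde X^{(n)}$ have the uniform distribution on $\ball$, $n\in\N$. If $f\colon\R\to\R$ is bounded and continuous, then
\[
\frac1n\sum_{i=1}^n f\big(\widetilde X_i^{(n)}\big)\xrightarrow[n\to\infty]{\Prob}\int_\R f\,\dd\nu_{q,1}.
\]
\end{thmalpha}

We prove it by showing that, for each $i$, the coordinate \eqref{eq:X} converges almost surely to
\begin{equation}\label{eq:Y}
Y_i:=\varphi(U_i),\qquad\text{where}\qquad \varphi(u):=\int_0^u\frac{\dd t}{K(1-|t|)},
\end{equation}
and that the independent variables $Y_i$ have law $\nu_{q,1}$. In particular, the Poincar\'e--Maxwell--Borel principle of \cite{KPS} needs no separate argument.

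\begin{corollary}[\cite{KPS}]\label{cor:pmb}
For fixed $k\in\N$, the law of $(\widetilde X_1^{(n)},\dots,\widetilde X_k^{(n)})$ converges weakly to $\nu_{q,1}^{\otimes k}$.
\end{corollary}

\begin{remark}
The convergence $X_i^{(n)}\to Y_i$ uses only \eqref{eq:K} and the positivity of the weights. It therefore also holds for $q=1$, where $K(s)=s$ and $Y_i$ has density $\frac12e^{-|x|}$.
\end{remark}

As a complement, which plays no role in the proof of Theorem~\ref{thm:main}, we show that the coupling controls all coordinates simultaneously.

\begin{thmalpha}\label{thm:sup}
For $1<q\le\infty$, the variables in \eqref{eq:X} and \eqref{eq:Y} satisfy
\[
\E\max_{1\le i\le n}\big|X_i^{(n)}-Y_i\big|\xrightarrow[n\to\infty]{}0.
\]
Consequently, $n^{-1/r}\|\widetilde X^{(n)}\|_r\to\|Y_1\|_{L_r}$ in probability for every $1\le r\le\infty$.
\end{thmalpha}

Up to normalization, the last assertion is the law of large numbers for $\ell_r^n$ norms in \cite{KPS}. That paper also obtains rates of approximation for the sorted coordinates and the fluctuations of the largest one, which we do not address.

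\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{thm:rep}}

Formula \eqref{eq:X} defines a map $T\colon\R^n\to\R^n$ with $X^{(n)}=T(U_1,\dots,U_n)$. This map commutes with permutations and sign changes of the coordinates, so we first consider it on the cone
\[
W:=\{u\in\R^n\colon u_1\ge\dots\ge u_n\ge0\}.
\]
Let $u\in W$, $x:=T(u)$ and $u_{n+1}:=x_{n+1}:=0$. For $u_{j+1}<t\le u_j$, exactly $j$ coordinates of $u$ are at least $t$. Therefore
\begin{equation}\label{eq:gaps}
x_j-x_{j+1}=\frac{u_j-u_{j+1}}{K_n(j)},\qquad j=1,\dots,n.
\end{equation}
The gaps $u_j-u_{j+1}$ are linear coordinates in which $W$ is the positive orthant. Thus $T$ maps $W$ linearly and bijectively onto itself, with determinant $\prod_{j=1}^nK_n(j)^{-1}$. Moreover, summation by parts gives
\[
\frac{\|x\|_{q,1}}{c_n}=\sum_{j=1}^nK_n(j)(x_j-x_{j+1})=\sum_{j=1}^n(u_j-u_{j+1})=\|u\|_\infty .
\]
By symmetry, the same conclusions hold on each of the $2^nn!$ images of $W$ under permutations and sign changes. These cones cover $\R^n$ and overlap in null sets. Hence $T$ maps $[-1,1]^n$ onto $\ball$ and multiplies all volumes by the same constant, so it carries one uniform distribution to the other. \qed

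\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:pmb}}\label{sec:proof-main}

Both statements concern only the law of each $\widetilde X^{(n)}$, so by Theorem~\ref{thm:rep} we may take $\widetilde X^{(n)}=X^{(n)}$.

By the Glivenko--Cantelli theorem, almost surely $N_n(t)/n\to1-|t|$ for all $t\in(-1,1)$. Fix an outcome for which this holds and all $|U_i|<1$. By \eqref{eq:K}, the integrand in \eqref{eq:X} converges pointwise on $(-1,1)$ to $1/K(1-|t|)$. Between $0$ and $U_i$ it is bounded by its value at $t=U_i$, and these values form a convergent sequence. Bounded convergence gives
\begin{equation}\label{eq:as}
X_i^{(n)}\xrightarrow[n\to\infty]{\rm a.s.}Y_i\qquad\text{for every }i\in\N.
\end{equation}

The variables $Y_i=\varphi(U_i)$ are independent and have law $\nu_{q,1}$. Indeed, if $q=\infty$, then $\varphi(u)=u$. If $q<\infty$, then $\varphi$ is odd and increasing with $(q-1)|\varphi(u)|=1-(1-|u|)^{1-1/q}$, so the density of $Y_i$ at $x=\varphi(u)$ is
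\[
\frac1{2\varphi'(u)}=\frac q2(1-|u|)^{1/q}=\frac q2\big(1-(q-1)|x|\big)^{1/(q-1)},\qquad |x|<\frac1{q-1}.
\]
Together with \eqref{eq:as}, this proves Corollary~\ref{cor:pmb}.

We conclude as is usual in coupling proofs of propagation of chaos (cf.\ \cite{Sz}). Permuting $U_1,\dots,U_n$ does not change $N_n$, so the pairs $(X_i^{(n)},Y_i)$, $i\le n$, all have the same law. For bounded continuous $f$, \eqref{eq:as} and bounded convergence therefore give
\[
\E\bigg|\frac1n\sum_{i=1}^nf\big(X_i^{(n)}\big)-\frac1n\sum_{i=1}^nf(Y_i)\bigg|
\le\E\big|f\big(X_1^{(n)}\big)-f(Y_1)\big|\xrightarrow[n\to\infty]{}0.
\]
Since $\frac1n\sum_{i=1}^nf(Y_i)\to\int f\,\dd\nu_{q,1}$ by the law of large numbers, Theorem~\ref{thm:main} follows. \qed

\subsection{Proof of Theorem \ref{thm:sup}}

For $t\in(0,1)$, let $g(t):=1/K(1-t)$ and $g_n(t):=1/K_n(N_n(t))$, with $g_n(t):=0$ if $N_n(t)=0$. Then
\[
\max_{1\le i\le n}\big|X_i^{(n)}-Y_i\big|\le\int_0^1|g_n(t)-g(t)|\,\dd t,
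\]
and we saw in Section~\ref{sec:proof-main} that almost surely $g_n\to g$ pointwise. The variable $N_n(t)$ is binomial with parameters $n$ and $1-t$, so the beta integral gives $\int_0^1\Prob[N_n(t)=j]\,\dd t=1/(n+1)$ for $0\le j\le n$. Consequently,
\[
\E\int_0^1g_n(t)\,\dd t=\frac1{n+1}\sum_{j=1}^n\frac1{K_n(j)}\xrightarrow[n\to\infty]{}\int_0^1g(t)\,\dd t
=\begin{cases}\frac1{q-1}&\colon q<\infty,\\ 1&\colon q=\infty.\end{cases}
\]
Here we used the asymptotics stated before \eqref{eq:K}, together with $\sum_{j\le n}(qj^{1/q})^{-1}\sim n^{1-1/q}/(q-1)$ for $q<\infty$ and $\sum_{2\le j\le n}1/\log j\sim n/\log n$ for $q=\infty$.

Scheff\'e's lemma states that non-negative integrable functions converge in $L_1$ if they converge almost everywhere to an integrable limit and their integrals converge to its integral. Applied to the measure $\Prob\otimes\dd t$, it yields $\E\int_0^1|g_n-g|\,\dd t\to0$, which proves the first assertion.

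For the second, put $Y^{(n)}:=(Y_1,\dots,Y_n)$. The triangle inequality gives
\[
n^{-1/r}\big|\|X^{(n)}\|_r-\|Y^{(n)}\|_r\big|\le\|X^{(n)}-Y^{(n)}\|_\infty .
\]
The $Y_i$ are independent, identically distributed and bounded, so $n^{-1/r}\|Y^{(n)}\|_r\to\|Y_1\|_{L_r}$ almost surely. For $r<\infty$ this is the law of large numbers, and for $r=\infty$ it is the convergence of the sample maximum to the essential supremum. \qed

\end{document}
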